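# Stability and symmetry breaking of spiraling elliptic solitons in strongly nonlocal nonlinear media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove stability and instability theorems for spiraling solitons of the full nonlocal nonlinear Schrödinger equation, at large degree of nonlocality $\alpha$ and for a class of responses that includes the Gaussian. For each orbital angular momentum per unit power $0<\sigma<1$, an elliptic beam with one off-axis vortex is stable over distances that can be exponentially long in $\alpha$. The point-symmetric spiraling elliptic soliton, previously held to be stable, is unstable at small $\sigma$. Its growth rate is proportional to $\sigma^{3/2}\alpha^{-2}$ at leading order.

*OCIS codes:* 190.6135, 190.4360.

---

A nonlocal nonlinearity arrests the collapse of optical beams [1], and it acts as a parabolic waveguide when the response is much wider than the beam [2]. Elliptic and vortex solitons have been observed in such media [3], and rotating solitons called azimuthons have been predicted [4,5].

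Spiraling elliptic solitons were introduced for saturable media [6]. Liang, Shou and Guo [7,8] obtained them for a Gaussian nonlocal response from a Gaussian trial function. From the second derivatives of a two-variable potential they inferred stability at every nonzero degree of nonlocality. Point-symmetric rotating profiles have also been computed numerically [5,9]. We know of no proof that any of these beams is stable or unstable in the wave equation itself.

In this Letter, we give such proofs for strong nonlocality, with no ansatz for the beam or its perturbation. The leading-order problem is related to one for rotating Bose gases. There the one-vortex ground state, its universality and the coupling of quadrupole and octupole modes are known [10–12], and orbital stability has been proved in the projected contact model [13]. In the optical problem the soliton is a saddle point of the energy. We therefore construct a different, almost conserved norm.

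We start from the nonlocal nonlinear Schrödinger equation (NNLSE)
$$i\partial_z\psi+\tfrac12\nabla^2\psi+(R*|\psi|^2)\psi=0,\qquad R(\mathbf r)=R(0)\big[1-F(r^2/2w_m^2)\big],\tag{1}$$
where $\mathbf r=(x_1,x_2)$ and $R(0)>0$. The function $F$ is bounded and continuous on $[0,\infty)$ and analytic near $0$, with $F(s)=s-\kappa s^2/2+\cdots$ and $\kappa>0$. The Gaussian response has $\kappa=1$.

For a beam of power $P$, put $w_0=[w_m^2/(R(0)P)]^{1/4}$, $\alpha=w_m/w_0$ and $\epsilon=\alpha^{-2}$. We measure $\mathbf r$ in units of $w_0$, set $t=z/w_0^2$, normalize the field and remove a uniform phase:
$$i\partial_t\phi=-\tfrac12\nabla^2\phi+(W*|\phi|^2)\phi,\qquad \|\phi\|=1,\qquad W=\epsilon^{-1}F(\epsilon r^2/2)=\tfrac12r^2+\epsilon V.\tag{2}$$
As $\epsilon\to0$, $V$ tends to $V_0=-\kappa r^4/8$. Since $W$ is bounded, Eq. (2) is globally well posed in $L^2$ and preserves the Schwartz class. Unmarked norms are $L^2$ norms. We write $(\cdot,\cdot)=\mathrm{Re}\langle\cdot,\cdot\rangle$, and $\langle\cdot\rangle$ for an expectation value.

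Let $\zeta=x_1+ix_2$, $a=\bar\zeta/2+\partial_\zeta$ and $b=\zeta/2+\partial_{\bar\zeta}$. The oscillator $H_0=\frac12(-\nabla^2+r^2)$ and the orbital angular momentum (OAM) are
$$H_0=a^\dagger a+b^\dagger b+1,\qquad L=a^\dagger a-b^\dagger b .$$
Let $\Pi$ project onto $\ker b$, which has the basis $|j\rangle=(\pi j!)^{-1/2}\zeta^je^{-r^2/2}$. A vector is called real if its coefficients in the eigenbasis generated by $a^\dagger,b^\dagger$ are real.

Because $H_0-L-1=2b^\dagger b$, every $u\in\ker b$ rotates rigidly in the parabolic waveguide. The quartic term lifts this degeneracy through the reduced Hamiltonian $E=\frac12\langle u,(V_0*|u|^2)u\rangle$. On $u\otimes u$, let $m=\frac12(a_1-a_2)^\dagger(a_1-a_2)$. It counts the degree in $\zeta_1-\zeta_2$, and is even by exchange symmetry. The operator $|\mathbf r_1-\mathbf r_2|^4$ projects to $4(m+1)(m+2)$. With $N=\|u\|^2$, this gives
$$E=-\frac\kappa4\Big[\langle m(m-2)\rangle+5\big(N\langle L\rangle-|\langle a\rangle|^2\big)+2N^2\Big].\tag{3}$$
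The limiting solitons are the centered critical points of $E$ at fixed power and OAM:
$$\Pi(V_0*|u|^2)u=(\mu_0L+\nu_0)u,\qquad N=1,\quad\langle L\rangle=\sigma,\quad\langle a\rangle=0.\tag{4}$$

The first family is asymmetric. For $0<\sigma<1$, put $p=\sigma^{1/4}$, $q=(1-p^2)^{1/2}$ and $D=e^{-pq(a^\dagger-a)}$. Then
$$u_A=D\big(q|0\rangle+p|1\rangle\big)\ \propto\ \big[q(1+p^2)+p\zeta\big]e^{-pq\zeta-r^2/2}\tag{5}$$
is the one-vortex state of [10–13]. The product $u_A\otimes u_A$ contains only $m=0,2$, so it minimizes the nonnegative term $\langle m(m-2)\rangle$. Hence Eq. (4) holds with $\mu_0=-5\kappa/4$. The squared ratio of its second-moment widths is $(1+\sqrt\sigma)/(1-\sqrt\sigma+2\sigma)$. For example, $\sigma=1/16$ gives a width ratio near $1.20$, with the vortex at $r\approx2.17$.

The second family is even, $u(-\mathbf r)=u(\mathbf r)$. When $N=1$ and $\langle a\rangle=0$, Eq. (3) expands to
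$$E=-\frac\kappa8\Big[\langle L^2\rangle+|\langle a^2\rangle|^2+2\langle L\rangle^2+7\langle L\rangle+4\Big].$$
For real even $u$, Eq. (4) therefore becomes
$$Tu=0,\qquad T=L^2-\mu_*L+g(a^2+a^{\dagger2})-\nu_*,\qquad g=\langle a^2\rangle,\tag{6}$$
with $\mu_0=-\kappa(\mu_*+4\sigma+7)/8$. For $\mu_*$ near $3$, the eigenvalue issuing from $|0\rangle$ is simple in the even sector, and equals
$$\nu_*=\frac{g^2}{\mu_*-2}-2g^4+O\big(g^4|\mu_*-3|+g^6\big).$$
The self-consistency condition is $\partial_g\nu_*=2g$. For small $g>0$ the implicit function theorem gives
$$\mu_*=3-4g^2+O(g^4),\qquad \nu_*=g^2+O(g^4),\qquad\sigma=g^2+O(g^4),$$
$$u_S\propto|0\rangle+\frac{g}{\sqrt2}|2\rangle-\frac{\sqrt6\,g^2}{4}|4\rangle+O(g^3).\tag{7}$$
As $\alpha\to\infty$, the variational soliton of [7] tends to a multiple of $e^{\tau\zeta^2/2-r^2/2}$. This agrees with $u_S$ to first order in $\tau\approx g$. It solves Eq. (6) for no $\tau\ne0$, because $L^2$ creates a term $\tau^2\zeta^4$ that nothing cancels.

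For a profile $U$, let $\mathcal O$ be the set of its images under phase shifts, rotations, translations and tilts. Put $d(t)=\operatorname{dist}(\phi(t),\mathcal O)$.

**Theorem.** *Let $u=u_A$ with $0<\sigma<1$, or $u=u_S$ with $0<\sigma<\sigma_0$, where $\sigma_0>0$ is an absolute constant. There are $c,C>0$, depending only on $F$ and $\sigma$, with the following properties. For all large $\alpha$ there are a normalized profile $U=u+O(\epsilon)$, a real $\lambda$ and $\omega=1+\mu_0\epsilon+O(\epsilon^2)$ such that $e^{-i\lambda t-i\omega tL}U$ solves Eq. (2) up to an error $O(e^{-c\alpha})$. Let $e^{-c\alpha}\le\delta\le c\epsilon^2$.*

*(i) If $u=u_A$, every solution of Eq. (2) with $\|\phi(0)-U\|\le\delta$ satisfies*
$$d(t)\le C\delta\qquad\text{for }0\le t\le c\epsilon/\delta,\tag{8}$$
*and rotates with angular velocity $\omega+O(\delta)$. The same holds for $u=u_S$ if $\phi(0)$ is even.*

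*(ii) If $u=u_S$, some solution with $\|\phi(0)-U\|\le C\delta$ satisfies*
$$c\,\delta e^{\gamma\epsilon t}\le d(t)\le C\delta e^{\gamma\epsilon t},\qquad\gamma=3\kappa\sigma^{3/2}\big[1+O(\sigma^{1/2})\big],\tag{9}$$
*as long as $\delta e^{\gamma\epsilon t}\le c\epsilon^2$.*

The proof begins with the second derivative of $E$. Let $(v,\mathcal Gv)$ be the quadratic part of $E-\mu_0\langle L\rangle-\nu_0N$ at $u$. We study it on
$$Y_0=\{v\in\ker b:\ \langle u,v\rangle=\langle Lu,v\rangle=0,\ \ \langle u,av\rangle+\langle v,au\rangle=0\}.$$
The operator $\mathcal G$ is $-\kappa L^2/8$ plus terms of lower order. By compactness, strict negativity on a closed subspace therefore implies
$$-(v,\mathcal Gv)\ge c\|H_0v\|^2\tag{10}$$
on that subspace. Also, $E$ is invariant under $e^{sA}$ for $A=a^\dagger-a$ and $A=i(a^\dagger+a)$, so
$$\mathcal GAu=\mu_0[A,L]u.\tag{11}$$

For $u_A$ and $v\in Y_0$, Eq. (3) gives
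$$(v,\mathcal Gv)=-\tfrac\kappa4\big\|[m(m-2)]^{1/2}(u\otimes v+v\otimes u)\big\|^2 .$$
Suppose this vanishes. Write $v=\varphi(\zeta-\zeta_0)e^{-pq\zeta-r^2/2}$, where $\zeta_0$ is the vortex position. Then $(X+s)\varphi(X-s)+(X-s)\varphi(X+s)$ is quadratic in $s$. Its $s^4$ and $s^6$ coefficients give $X\varphi^{(4)}=4\varphi'''$ and $X\varphi^{(6)}=6\varphi^{(5)}$. The first equation allows only the powers $1,X,X^2,X^7$, and the second excludes $X^7$.

Thus $v=D\sum_{j\le2}v_j|j\rangle$, and the conditions defining $Y_0$ read
$$qv_0+pv_1=0,\qquad qv_1+\sqrt2pv_2+p\bar v_0=0,\qquad v_1=q(qv_1+\sqrt2pv_2+pv_0).$$
They imply $v_0+p^2(v_0-\bar v_0)=0$, so $v=0$. Hence (10) holds on all of $Y_0$.

For $u_S$ and $v\in Y_0$,
$$(v,\mathcal Gv)=-\tfrac\kappa8\Big[\langle v,Tv\rangle+|\langle u,a^2v\rangle+\langle v,a^2u\rangle|^2\Big].$$
Even and odd vectors decouple. Write $v=\sum v_j|j\rangle$. An even $v\in Y_0$ has $|v_0|+|v_2|\le Cg\|v\|$, and $j^2-3j\ge4$ for $j\ge4$. So (10) holds in the even sector.

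For odd $v$ the second term in the bracket vanishes, and real and imaginary parts decouple. They are orthogonal to $(a^\dagger\pm a)u$, with the upper sign for the real part. Put $v'=(v_5,v_7,\dots)$. By Eq. (7), each part satisfies
$$v_1=-\sqrt{3/2}\,g\,[1\mp2g+O(g^2)]\,v_3+O(g^2)\|v'\|.$$
The relevant matrix elements are
$$T_{11}=-2+O(g^2),\quad T_{13}=\sqrt6g,\quad T_{33}=11g^2+O(g^4),\quad T_{35}=\sqrt{20}g,\quad T_{55}=10+O(g^2).$$
The block acting on $v'$ is positive. Minimizing $\langle v,Tv\rangle$ over $v'$ leaves
$$\big[11g^2-3g^2(1\mp4g)-6g^2(1\mp2g)-2g^2+O(g^4)\big]v_3^2=\big[\pm24g^3+O(g^4)\big]v_3^2 .\tag{12}$$
Thus $-\mathcal G$ is nondegenerate on $Y_0$ and has exactly one negative direction.

By Eq. (11), the odd part of $Y_0$ is invariant under $-i\mathcal G$. In the coordinates $(v_3,v')$, the symplectic form $(i\cdot,\cdot)$ is standard up to $O(g^2)$. We eliminate $v'=O(g)v_3$ from $-i\mathcal Gv=\Lambda v$, for real $|\Lambda|\le g^2$. The remaining $2\times2$ determinant is
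$$\Lambda^2[1+O(g^2)]-9\kappa^2g^6+O(g^7+g^4|\Lambda|).$$
It changes sign at some $\gamma=3\kappa g^3[1+O(g)]$. Conjugating coefficients reverses $\Lambda$, so there are odd $f^0_\pm\in Y_0$ with $\mathcal Gf^0_\pm=\pm i\gamma f^0_\pm$.

Both vectors are null for the form $\mathcal G$. A nondegenerate form of index one has no null plane, so $(if_-^0,f_+^0)\ne0$, and we normalize it to $1$. The plane of $f^0_\pm$ then contains the one direction of the wrong sign. Consequently (10) holds on $Y_0\cap\{(if^0_\pm,v)=0\}$.

Let $X_s$ be the space with norm $\|H_0^se^{H_0}\cdot\|$. The vector $u_A$ lies in every $X_s$ by Eq. (5). So do $u_S$ and $f^0_\pm$. Indeed, for large $j$ their equations have diagonal entries of order $j^2$ and off-diagonal entries $O(j)$, and the same Neumann series solves them in $L^2$ and in $X_s$.

We now pass to the full NNLSE. Put $K=\lfloor c_0\alpha\rfloor$, with a small fixed $c_0$. Let $\chi_j$ project onto the level $H_0=j$, and let $\chi=\chi_{\le K}$. We call a quantity *negligible* if it is $O(e^{-c\alpha})$ for some $c>0$, and write $\simeq$ for equality up to such terms.

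A vector $f$ is *localized of size $M$* if $\|\chi_{\ge l}f\|\le CMe^{-\eta l}$ for $0\le l\le K$, with $\eta>0$ independent of $\epsilon$. An operator $B$ is localized if $\chi_{\ge l}B$ and $B\chi_{\ge l}$ obey this bound. The size is $1$ unless stated.

**Lemma 1.** *Let $j,j',n\le2K$, let $f'$ and $f''$ lie in the levels $j'$ and $j$, and let $f\in L^2$. Then*
$$\big\|\chi_{|H_0-j|\ge n}\,[(V-V_0)*(ff')]\,f''\big\|\le C\epsilon(j+j')^3e^{-3n}\|f\|\|f'\|\|f''\|.\tag{13}$$
*The same holds for $V$ in place of $V-V_0$, with $(j+j')^2$ in place of $\epsilon(j+j')^3$.*

*Proof.* Put $k=\max(3,\lceil n/2\rceil)$. The Taylor terms of $V-V_0$ of degree below $2k$ have degree below $n$, so they cannot shift the level by $n$. Since $F$ is bounded and analytic near $0$, the remainder is at most $\epsilon^{-2}(C\epsilon r^2)^k$ everywhere. Ladder operators give
$$\big\||\mathbf r_1-\mathbf r_2|^{2k}f'\otimes f''\big\|\le[C(j+j'+k)]^k\|f'\|\|f''\|.$$
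By the Cauchy–Schwarz inequality, the constant in (13) is at most $C\epsilon(j+j'+k)^3(C\epsilon K)^{k-3}$. This suffices because $\epsilon K\to0$. The second claim follows because $V_0$ is quartic. ∎

To construct $U$, define for real $\varphi\in X_2$
$$\mathcal F=(V_0*|\varphi|^2)\varphi+\chi\big[(V-V_0)*|\chi\varphi|^2\big]\chi\varphi-\mu L\varphi-\nu\varphi .$$
We solve for $(\varphi,\mu,\nu)$ the system
$$\Pi\mathcal F=0,\qquad(1-\Pi)\varphi+\epsilon(2b^\dagger b)^{-1}(1-\Pi)\chi\mathcal F=0,\qquad\|\varphi\|=1,\qquad\langle L\rangle=\sigma,\tag{14}$$
viewed as a map into $\Pi X_0\times(1-\Pi)X_2\times\mathbb R^2$. Without the terms containing $\chi$, it is solved by $(u,\mu_0,\nu_0)$, and its derivative there is Fredholm of index zero.

An element of the kernel is a real $v\in\ker b$, orthogonal to $u$ and $Lu$, with $\mathcal Gv=\mu'Lu+\nu'u$. Pair this equation with $(a^\dagger-a)u$. Equation (11) and $\mu_0\ne0$ give $((a^\dagger+a)u,v)=0$, so $v\in Y_0$. Nondegeneracy gives $v=0$, and then $\mu'=\nu'=0$. The derivative is therefore invertible.

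By Lemma 1, the terms containing $\chi$ have $C^1$ norm $O(\epsilon K^2)=O(c_0^2)$ on bounded sets. At $u$ they are $O(\epsilon)$. The contraction principle gives a unique nearby solution, at distance $O(\epsilon)$ from $(u,\mu_0,\nu_0)$. It is even if $u$ is even.

Set $U=\chi\varphi/\|\chi\varphi\|$ and $\omega=1+\epsilon\mu$. Then $U-u$ and $b^\dagger bU$ are localized of size $\epsilon$. For
$$h'=2b^\dagger b+\epsilon\,(V*|U|^2-\mu L-\nu),$$
Eq. (14) gives $\chi h'U\simeq0$. Lemma 1 shows that $h'U$ is localized, so $h'U\simeq0$.

The self-force $\int|U|^2\nabla(V*|U|^2)$ vanishes. The expectations of $[h',a]$ and $[h',b]$ in $U$ therefore give $(1-\omega)\langle a\rangle\simeq0$ and $(1+\omega)\langle b\rangle\simeq0$. Since $|1-\omega|\ge c\epsilon$, the centroid and the momentum of $U$ are negligible. For a suitable $\lambda$,
$$h:=-\tfrac12\nabla^2+W*|U|^2-\omega L-\lambda=h'-\mathbf r\cdot\langle\mathbf r\rangle,\qquad hU\simeq0 .\tag{15}$$
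This proves the existence statement.

In the rotating frame the second derivative of the energy is negative on $\ker b$, by (10), and positive on the other low levels. It cannot serve as a Lyapunov function. The next lemma replaces it by the $L^2$ norm with a localized correction, obtained by sorting the low modes according to their Krein signature.

**Lemma 2.** *Let $A=h+\epsilon\mathcal K$, where $\mathcal K$ is real-linear, symmetric and localized. Suppose that $-(v,Av)\ge c\epsilon\|H_0v\|^2$ on $\operatorname{Ran}\chi\Pi$. If $c_0$ is small enough, there is a symmetric real-linear $Q$ such that*
$$c\le Q\le C,\qquad Q-1=\chi(Q-1)\chi,\qquad \|Q\,iA-A\,iQ\|\simeq0 .$$
*Moreover, for each localized $f$ there is a localized $y_*\in\operatorname{Ran}\chi$ with $Ay_*\simeq-\epsilon f$.*

*Proof.* On pairs $(v,\bar v)$, the operator $\chi A\chi$ becomes a Hermitian matrix $\mathbf A=2b^\dagger b+\epsilon\mathbf B$. Operators such as $\Pi$ and $b^\dagger b$ act by their conjugates on the second component. Put $\boldsymbol\tau=\operatorname{diag}(1,-1)$, $\mathbf M=\boldsymbol\tau\mathbf A$ and $\mathbf R(\Lambda)=(\mathbf M-\Lambda)^{-1}$. Following Combes and Thomas [14], we write $\mathbf B_\eta=e^{\eta H_0}\mathbf Be^{-\eta H_0}$, and similarly for other matrices.

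Lemma 1 gives $\|\chi_l\mathbf B\chi_j\|\le Cjl\,e^{-c|j-l|}$. For small $|\eta|$, Schur's test yields
$$\|\epsilon\mathbf B_\eta\|\le Cc_0^2\le\tfrac14,\qquad\|H_0^{-1}(\mathbf B_\eta-\mathbf B)H_0^{-1}\|\le C|\eta| .$$
The spectrum of $2\boldsymbol\tau b^\dagger b$ lies in $2\mathbb Z$. A Neumann series therefore bounds $\mathbf R_\eta$ on the lines $\operatorname{Re}\Lambda=\pm1$, and at $\Lambda=is$ with $|s|\ge1$.

For any real $s$, put $v_-=\Pi v$ and $v_+=v-v_-$. The cross terms of $\mathbf A$ cancel in the following real part:
$$\operatorname{Re}\langle v_+-v_-,(\mathbf A_\eta-is\boldsymbol\tau)v\rangle\ge\|v_+\|^2+c\epsilon\|H_0v_-\|^2-C|\eta|\epsilon\|H_0v\|^2\ge c'\epsilon\|v\|^2.$$
Also, $\mathbf M$ differs from a Hermitian matrix by $O(\epsilon)$. On the three lines $\operatorname{Re}\Lambda=0,\pm1$ we obtain
$$\|\mathbf R\|\le\frac{C}{\epsilon+|\Lambda|},\qquad\|\mathbf R_\eta\|\le\frac{C}{\epsilon(1+|\Lambda|)} .\tag{16}$$
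The bound at $\Lambda=0$ shows that $y_*=-\epsilon(\chi A\chi)^{-1}\chi f$ is localized, and Lemma 1 gives $(1-\chi)Ay_*\simeq0$.

Now define
$$\mathbf S=\operatorname{sgn}(\mathbf M-1)+\operatorname{sgn}(\mathbf M+1)-\operatorname{sgn}\mathbf M,\qquad \operatorname{sgn}(\mathbf M-k)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\mathbf R(k+is)\,ds,$$
and put $\mathbf Q=\boldsymbol\tau\mathbf S$. Then $\mathbf S^2=1$, $[\mathbf S,\mathbf M]=0$ and $\mathbf S^*=\boldsymbol\tau\mathbf S\boldsymbol\tau$. Hence $\mathbf Q$ is Hermitian, $\mathbf Q^{-1}=\boldsymbol\tau\mathbf Q\boldsymbol\tau$, and $\mathbf Q\mathbf M=\mathbf M^*\mathbf Q$. Since $\mathbf S$ is an odd function of $\mathbf M$, the matrix $\mathbf Q$ represents a real-linear operator.

To see that $\mathbf Q>0$, deform $\mathbf A$ linearly to $\frac12(\mathbf A+\boldsymbol\tau\mathbf A\boldsymbol\tau)$. The hypotheses persist, so $\mathbf Q$ varies continuously and stays invertible. At the endpoint $\mathbf A$ commutes with $\boldsymbol\tau$, and by the min–max principle its spectrum lies in $(-1,0)\cup(1,\infty)$. There $\mathbf Q=1$.

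Split $\mathbf Q=\mathbf D+\mathbf F$, where $\mathbf D$ commutes with $\boldsymbol\tau$ and $\mathbf F=-\frac12[\mathbf S,\boldsymbol\tau]$ anticommutes with it. We have $[\mathbf R,\boldsymbol\tau]=-\mathbf R[\mathbf M,\boldsymbol\tau]\mathbf R$, and $[\mathbf M,\boldsymbol\tau]$ is localized of size $\epsilon$. So (16) gives $\|\mathbf F\|\le C$ and $\|e^{\eta H_0}\mathbf Fe^{\eta H_0}\|\le C/\epsilon$.

From $\mathbf Q^{-1}=\mathbf D-\mathbf F$ we get $\mathbf D>0$, $[\mathbf D,\mathbf F]=0$ and
$$\mathbf D-1=\mathbf F(\mathbf D+1)^{-1}\mathbf F .$$
Thus $\|\mathbf Q^{\pm1}\|\le C$, and $\mathbf Q-1$ is localized of size $\epsilon^{-2}$.

Extend $Q$ by the identity above level $K$. Since $h$ commutes with $i$,
$$Q\,iA-A\,iQ=\epsilon(i\mathcal K-\mathcal Ki)+(Q-1)iA-Ai(Q-1).$$
The block of this operator on $\operatorname{Ran}\chi$ vanishes. Its other blocks are negligible by localization and Lemma 1. ∎

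We apply the lemma to the linearization $\mathcal Hv=hv+(W*2\operatorname{Re}\bar Uv)U$. It splits as
$$\mathcal Hv=\mathcal H'v+\Big[(U,v)r^2-2\sum_j(x_jU,v)x_j+(r^2U,v)\Big]U,\qquad\mathcal H'v=hv+\epsilon(V*2\operatorname{Re}\bar Uv)U.\tag{17}$$
By Lemma 1 and symmetry, $\mathcal H'-h$ is localized of size $\epsilon$.

Let $J_1,\dots,J_6$ be the generators $1,L,x_1,x_2,-i\partial_1,-i\partial_2$, and put $e_k=iJ_kU$. Covariance of the equation gives
$$\mathcal He_k=iJ_khU+i[-\tfrac12\nabla^2-\omega L,J_k]U .$$
The term $J_khU$ is negligible below level $K$, and this identity shows that it is localized. Hence, up to negligible terms,
$$\mathcal He_1=\mathcal He_2=0,\qquad\mathcal He_k\in\operatorname{span}_{\mathbb R}\{J_3U,\dots,J_6U\}\quad(k\ge3).\tag{18}$$

Put $Z=\operatorname{span}_{\mathbb R}\{e_1,\dots,e_6,U,LU\}$ and $Y=\{y:(if,y)=0\text{ for all }f\in Z\}$. Up to negligible terms, $e_1$ and $e_2$ are symplectically orthogonal to every $e_k$. They pair nondegenerately with $U$ and $LU$, while $e_3,\dots,e_6$ form canonical pairs. So $L^2=Y\oplus Z$, with a uniformly bounded projection $\Pi_Y$.

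For $u=u_S$ we also lift the two eigenvectors:
$$f_\pm=\chi\Big\{f_\pm^0-\epsilon(2b^\dagger b)^{-1}(1-\Pi)\big[(V_0*|u|^2)f^0_\pm+(V_0*2\operatorname{Re}\bar uf^0_\pm)u\big]\Big\}.$$
They are odd and localized. By Lemma 1,
$$\mathcal H'f_\pm=\pm i\gamma\epsilon f_\pm+O(\epsilon^2).\tag{19}$$

Let $\Theta$ be the orthogonal projection off the complex span of $U$ and $LU$, and set
$$A=\Theta\mathcal H'\Theta-C_0\epsilon\sum_f (if,\cdot)\,if .$$
Here $f$ runs over the eight vectors spanning $Z$, and also over $f_\pm$ if $u=u_S$. Since $hU$ and $hLU$ are localized of size $\epsilon$, the operator $A$ has the form required by Lemma 2.

For $v\in\operatorname{Ran}\chi\Pi$, Lemma 1 and $b\Theta v=O(\epsilon)\|v\|$ give
$$\epsilon^{-1}(v,Av)=(\Theta_0v,\mathcal G\Theta_0v)-C_0\sum_f(if^0,v)^2+O(\epsilon K)\|H_0v\|^2 ,$$
where the index $0$ denotes the limit $\epsilon\to0$. The first term satisfies (10) on the subspace where the sum vanishes. For a large fixed $C_0$, the hypothesis of Lemma 2 therefore holds.

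We now follow the nonlinear evolution by the modulation method [15]. By continuity of the flow, it suffices to treat Schwartz data. Put $\xi=(L-\langle L\rangle)U$. While $\phi$ is near $\mathcal O$, the implicit function theorem gives a symmetry $\Gamma(t)$ such that
$$\phi=\Gamma(t)(U+v),\qquad v=y+\beta\xi-\tfrac12\|v\|^2U,\qquad y\in Y.$$
The coefficient of $U$ is fixed by $\|\phi\|=1$. Since $|W|\le C/\epsilon$, Eqs. (2) and (15) give
$$\dot v=-i\mathcal Hv+\sum_k\theta_k(e_k+iJ_kv)+O(\varrho),\qquad\varrho=\epsilon^{-1}\|v\|^2+e^{-c_1\alpha}.\tag{20}$$
The $\theta_k$ are real, and the rotation angle of $\Gamma$ has derivative $\omega+\theta_2$.

Assume $\|v\|\le\epsilon$. The components of (20) along the $e_k$ give $|\theta_k|\le C(\|v\|+\varrho)$. Pairing (20) with $\xi$ and using (18) gives $\dot\beta=O(\varrho)$.

By (18), the $Z$-component of $-i\mathcal Hy$ lies in the span of $e_1,e_2$, up to a negligible term. Now $\Theta$ annihilates $e_1,e_2$ and fixes $Y$, and $\mathcal Hy-\mathcal H'y$ is a multiple of $U$. Hence $\Pi_Y(-i\mathcal Hy)\simeq-i\Theta\mathcal H'\Theta y$.

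Next, $(U,\xi)=0$, so (17) gives $i(\mathcal H-\mathcal H')\xi\in Z$. The vector $\mathcal H'\xi$ is localized of size $\epsilon$. Thus $\Pi_Y(-i\mathcal H\xi)=-i\epsilon f_*$ with $f_*$ localized, and
$$\dot y=-i\Theta\mathcal H'\Theta y-i\epsilon\beta f_*+i\sum_k\theta_kJ_ky+O(\varrho).\tag{21}$$

Take $Q$ and $y_*$ from Lemma 2, with $Ay_*\simeq-\epsilon f_*$. Put $\tilde y=y-\beta y_*$ and
$$\mathcal L^2=(\tilde y,Q\tilde y)+\beta^2 .$$
Then $\mathcal L$ is comparable to $\|v\|$. Define $\ell_\pm=(if_\mp,y)$ for $u_S$, and $\ell_\pm=0$ for $u_A$. Equation (21) becomes
$$\dot{\tilde y}=-iA\tilde y+i\sum_k\theta_kJ_k\tilde y+O\big(\epsilon|\ell_+|+\epsilon|\ell_-|+\varrho\big).$$
By Lemma 2, the first term contributes negligibly to the derivative of $\mathcal L^2$. The second preserves $\|\tilde y\|$, and it contributes at most $CK\max_k|\theta_k|\,\|\tilde y\|^2$ through $Q-1$. Therefore
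$$\dot{\mathcal L}\le C\epsilon(|\ell_+|+|\ell_-|)+C\epsilon^{-1}\mathcal L^2+Ce^{-c_1\alpha}.\tag{22}$$

For $u_A$, and for even data near $u_S$, we have $\ell_\pm\equiv0$. Choose $c\le c_1/2$, so that $e^{-c_1\alpha}\le\delta^2$. Then (22) keeps $\mathcal L\le C\delta$ for $t\le c\epsilon/\delta$. This also maintains the assumption $\|v\|\le\epsilon$ and gives $\theta_2=O(\delta)$, which proves (i).

For (ii), note that $f_*$ is even and $f_\pm$ are odd. Equations (19) and (21) give
$$|\dot\ell_\pm\mp\gamma\epsilon\ell_\pm|\le C\big(\epsilon^2\mathcal L+\epsilon^{-1}\mathcal L^2+e^{-c_1\alpha}\big).\tag{23}$$
Take $\phi(0)=(U+\delta f_+)/\|U+\delta f_+\|$. Initially $\ell_+=\delta[1+O(\epsilon)]$, $\ell_-=O(\epsilon\delta)$ and $\mathcal L\le C\delta$.

Consider the region
$$\ell_+\ge\delta/2,\qquad|\ell_-|\le\ell_+,\qquad\mathcal L\le C_2\ell_+ ,$$
with $C_2$ large. While $\ell_+\le c_2\epsilon^2$, with $c_2$ small, (23) gives $\dot\ell_+\ge\gamma\epsilon\ell_+/2$ in this region. On the boundary $|\ell_-|=\ell_+$, the quantity $|\ell_-|$ decreases. On the boundary $\mathcal L=C_2\ell_+$, (22) gives $\dot{\mathcal L}<C_2\dot\ell_+$. The solution therefore stays in the region, where
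$$\dot\ell_+/\ell_+=\gamma\epsilon+O(\epsilon^2+\epsilon^{-1}\ell_+).$$
The error has a bounded integral, because $\ell_+$ grows exponentially and $t\le C\alpha/\epsilon$. So $\ell_+$, $\mathcal L$ and $\|v\|$ are all comparable to $\delta e^{\gamma\epsilon t}$.

Finally, $\Gamma U$ tends weakly to zero for large translations or tilts, and only the identity and the half-turn fix $u_S$. Both also fix $U$. Thus $\mathcal O$ is an embedded manifold, uniformly in $\epsilon$. Since $v$ is transversal to it, $d(t)$ is comparable to $\|v\|$. This proves (ii). ∎

The theorem explains why the instability is absent from [7]. The trial function used there is even, and even perturbations do not grow over the range (8). The growing mode is odd, and is mainly the octupole $|3\rangle$.

The results have limits. They do not cover weak or moderate nonlocality, or responses that are singular at the origin. We have not computed $\sigma_0$ or the threshold for $\alpha$, and the instability is followed only up to size $c\epsilon^2$. The profile $U$ is not claimed to be an exact solution, but (8) bounds any radiation that it sheds.

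In conclusion, strongly nonlocal media support spiraling solitons with one off-axis vortex for every $0<\sigma<1$. In the full NNLSE they are stable against perturbations of any shape, over distances that reach an exponential in the degree of nonlocality. Weakly elliptic point-symmetric solitons have this stability under even perturbations only, and an odd perturbation grows at the rate $3\kappa\sigma^{3/2}\alpha^{-2}$ at leading order.

**References**

1. O. Bang, W. Krolikowski, J. Wyller, and J. J. Rasmussen, Phys. Rev. E **66**, 046619 (2002).
2. A. W. Snyder and D. J. Mitchell, Science **276**, 1538 (1997).
3. C. Rotschild, O. Cohen, O. Manela, M. Segev, and T. Carmon, Phys. Rev. Lett. **95**, 213904 (2005).
4. A. S. Desyatnikov, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. Lett. **95**, 203904 (2005).
5. F. Maucher, D. Buccoliero, S. Skupin, M. Grech, A. S. Desyatnikov, and W. Krolikowski, arXiv:0907.2212.
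6. A. S. Desyatnikov, D. Buccoliero, M. R. Dennis, and Yu. S. Kivshar, Phys. Rev. Lett. **104**, 053902 (2010).
7. G. Liang, Q. Shou, and Q. Guo, arXiv:1103.1096.
8. G. Liang and Q. Guo, Phys. Rev. A **88**, 043825 (2013).
9. Y.-D. Yu, G. Liang, Z.-M. Ren, and Q. Guo, Acta Phys. Sin. **64**, 154202 (2015).
10. G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999).
11. G. M. Kavoulakis, B. Mottelson, and C. J. Pethick, Phys. Rev. A **62**, 063605 (2000).
12. O. K. Vorov, M. S. Hussein, and P. Van Isacker, arXiv:cond-mat/0207339.
13. P. Gérard, P. Germain, and L. Thomann, arXiv:1709.04276.
14. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
15. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
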